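# A short proof of the positive solution theorem for the quantum parabola

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarkson, Dzhamay, Hone and Mitchell proved that the discrete Painlevé equation $v_n(1+v_{n-1}+v_{n+1})=(n+1)\varepsilon$, with $v_{-1}=0$, has exactly one positive solution for each $\varepsilon>0$. They expressed it through Wronskians of modified Bessel functions. We give a short, self-contained proof of the whole theorem. It uses no continued fractions, asymptotic expansions, orthogonal polynomials or Painlevé theory.

## 1. The theorem

Throughout, $\varepsilon>0$, $t=1/(3\varepsilon)$ and $a_n=(n+1)\varepsilon$. The equation

$$
v_n(1+v_{n-1}+v_{n+1})=a_n\quad(n\ge0),\qquad v_{-1}=0, \tag{1}
$$

describes the quantum minimal surface associated with the complex parabola [2, 4]. A solution is *positive* if $v_n>0$ for all $n\ge0$.

Write $K=K_{1/6}(t/2)$ and $L=K_{5/6}(t/2)$, and put

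$$
h_0=e^{t/2}K,\qquad h_1=\tfrac12t^{2/3}e^{t/2}(K-L),\qquad h_2=\tfrac16t^{1/3}e^{t/2}\big((3t+2)K-3tL\big).
$$

Let $\theta=t\,d/dt$, and let $\operatorname{Wr}$ denote the Wronskian with respect to $t$. Define $\tau_0=\tau_1=\tau_2=1$ and, for $k\ge1$ and $r=0,1,2$,

$$
\tau_{3k+r}=\det\big(\theta^{i+j}h_r\big)_{i,j=0}^{k-1}
=t^{k(k-1)/2}\operatorname{Wr}\big(h_r,\theta h_r,\dots,\theta^{k-1}h_r\big).
$$

The two expressions agree because $\theta^i$ equals $t^i(d/dt)^i$ plus terms of lower order.

**Theorem** ([3, Theorem 1.1]). *For every $\varepsilon>0$, equation (1) has exactly one positive solution. Its initial value is*

$$
v_0=\frac12\left(\frac{K_{5/6}(t/2)}{K_{1/6}(t/2)}-1\right). \tag{2}
$$

*The Wronskians $\tau_n$ have no zeros for $t>0$, and*

$$
v_n=-t^{-2/3}\,\frac{\tau_n\,\tau_{n+4}}{\tau_{n+1}\,\tau_{n+3}}\qquad(n\ge0). \tag{3}
$$

### Previous proofs

Arnlind, Hoppe and Kontsevich [2] proved that a positive solution exists and introduced a substitution of the shape (3).

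The full theorem is due to Clarkson, Dzhamay, Hone and Mitchell [3]. For uniqueness, they construct infinite families of upper and lower bounds and interlace them with the convergents of a continued fraction for (2). They obtain Wronskians from Bäcklund transformations of Painlevé V and Masuda's determinantal solutions of that equation. I know of no other proof of uniqueness. The general uniqueness theorem in [1] requires a positive $v_n^2$ term, which (1) lacks.

The simplest earlier route I know to the positivity of the solution starting at (2) is due to Hoppe [7]. He showed inductively that each $v_n$ satisfies a Riccati equation which forces $dv_n/dt<0$ at any zero. Positivity for large $t$ therefore implies positivity for all $t$. Positivity for large $t$ is a separate input. In [7] it is taken from an expansion in powers of $\varepsilon$. Felder and Hoppe [5] obtain it from orthogonal polynomials for an indefinite Hermitian product. Neither paper gives a proof of uniqueness.

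### What is new

The contribution is the proof, which has three steps.

1. **Uniqueness (§2)** follows directly from (1). If there were two positive solutions, exchanging their odd terms would produce a ratio that grows exponentially but is $O(n)$. This replaces the iterated bounds, the continued fraction and the interlacing argument of [3].
2. **Existence and formula (2) (§3)** take one induction. We keep Hoppe's observation about zeros, but a blow-up argument removes the need to know anything about large $t$ in advance.
3. **Formula (3) (§4)** follows from one Toda identity, checked directly for all $n$ at once. No known solutions of Painlevé V are used.

Besides elementary calculus, we use only the Desnanot–Jacobi determinant identity, recalled in §4, and the standard formulas [9, (10.32.9), (10.29.2), (10.27.3)]

$$
K_\nu(s)=\int_0^\infty e^{-s\cosh u}\cosh(\nu u)\,du,\qquad
\frac{dK_\nu}{ds}=-K_{1-\nu}-\frac{\nu}{s}K_\nu\qquad(s>0).
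$$

With a prime denoting $d/dt$, these give

$$
L>K>0,\qquad K'=-\tfrac12(L+\varepsilon K),\qquad L'=-\tfrac12(K+5\varepsilon L). \tag{4}
$$

In particular, apart from $e^{t/2}$ and a power of $t$, each entry $\theta^jh_r$ is a linear combination of $K$ and $L$ with polynomial coefficients.

## 2. Uniqueness

Fix $\varepsilon>0$. By (1), a positive solution satisfies $v_n\le a_n$ for all $n\ge-1$, so $v_{n-1}+v_{n+1}\le2a_n$ for $n\ge0$. Using (1) again, we get

$$
m:=\frac{\varepsilon}{1+2\varepsilon}\le\frac{a_n}{1+2a_n}\le v_n\le a_n,\qquad v_nv_{n+1}\le a_n\qquad(n\ge0). \tag{5}
$$

Suppose that $u$ and $v$ are different positive solutions. The term of index $0$ determines the rest, so we may assume $u_0>v_0$. Exchange their odd terms:

$$
(A_n,B_n)=\begin{cases}(u_n,v_n),&n\text{ even},\\ (v_n,u_n),&n\text{ odd}.\end{cases}
$$

Then

$$
A_n(1+B_{n-1}+B_{n+1})=a_n=B_n(1+A_{n-1}+A_{n+1}).
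$$

Hence $W_n=A_{n+1}B_n-A_nB_{n+1}$ satisfies $W_n-W_{n-1}=A_n-B_n$, with $W_{-1}=0$. In terms of $\rho_n=A_n/B_n$, this says

$$
\frac{\rho_{n+1}}{\rho_n}-1=\frac{W_n}{A_nB_{n+1}}=\frac{\sum_{k=0}^nB_k(\rho_k-1)}{A_nB_{n+1}}.
$$

We have $\rho_0>1$. If $\rho_k\ge\rho_0$ for all $0\le k\le n$, then by (5) the numerator is at least $(n+1)m(\rho_0-1)$. The denominator is at most $(n+1)\varepsilon$, since $A_n$ and $B_{n+1}$ are consecutive terms of the same solution. Therefore

$$
\rho_{n+1}\ge(1+\delta)\rho_n,\qquad \delta=m(\rho_0-1)/\varepsilon>0.
$$

By induction, $\rho_n\ge(1+\delta)^n\rho_0$ for all $n$. But (5) gives $\rho_n\le(n+1)\varepsilon/m$, a contradiction. ∎

## 3. Existence and the initial value

Now let $t$ range over $(0,\infty)$, so that $a_n'=-3\varepsilon a_n$. Set $v_{-1}=0$, define $v_0$ by (2), and define the later terms successively by (1).

**Lemma.** *For every $n\ge0$, the function $v_n$ is well defined, smooth and positive on $(0,\infty)$, and $(x,y)=(v_{n-1},v_n)$ satisfies*

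$$
x'=(1+x)\big(a_{n-1}-x(1+2y)\big)-\varepsilon x, \tag{6}
$$

$$
y'=(1+y)\big(y(1+2x)-a_n\big)-\varepsilon y. \tag{7}
$$

Up to scaling, this is the Hamiltonian system for Painlevé V that appears in [3]. We verify it directly.

*Proof.* We use induction on $n$.

**The case $n=0$.** Equation (6) reads $0=0$. By (4), the ratio $R=L/K=1+2v_0$ satisfies

$$
R>1,\qquad R'=\tfrac12(R^2-1)-2\varepsilon R.
$$

Thus $v_0>0$ and $v_0'=v_0(1+v_0)-\varepsilon(1+2v_0)$, which is (7).

**The differential equations for $n+1$.** Assume the lemma up to $n$, so that $x\ge0$ and $y>0$. Then $z=v_{n+1}=a_n/y-1-x$ is smooth on $(0,\infty)$. Put $s=1+x+z=a_n/y$. Since

$$
y(1+2x)-a_n=y(x-z)=a_n-y(1+2z),
$$

equation (7) is the same as equation (6) for $n+1$. It can also be written as

$$
y'/y=(1+y)(x-z)-\varepsilon. \tag{8}
$$

Equation (7) for $n+1$ is

$$
z'=(1+z)\big(z(1+2y)-a_{n+1}\big)-\varepsilon z. \tag{9}
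$$

To prove it, add the right sides of (6) and (9). Using $a_{n\pm1}=a_n\pm\varepsilon$, then $a_n=ys$, and then (8), we find that the sum is

$$
\begin{aligned}
(1+2y)(z-x)s-a_n(z-x)-2\varepsilon s
&=s\big((1+y)(z-x)-2\varepsilon\big)\\
&=s\,(-3\varepsilon-y'/y)\\
&=(a_n/y)'=x'+z'.
\end{aligned}
$$

So (9) follows from (6).

**Positivity of $z$.** Suppose that $z(t_0)\le0$ for some $t_0>0$. By (9), $z'=-a_{n+1}<0$ at every zero of $z$, so $z<0$ on $(t_0,\infty)$. On that interval (8) gives $y'/y>-1/(3t)$, so $y\ge ct^{-1/3}$ for some $c>0$.

As $a_{n+1}=(n+2)/(3t)$, it follows that $y\ge2a_{n+1}$ for all large $t$. For such $t$, equation (7) gives

$$
y'\ge(1+y)(y-a_{n+1})\ge\tfrac12y^2.
$$

Thus $(1/y)'\le-\frac12$ for all large $t$. This is impossible because $1/y$ is positive on all of $(0,\infty)$. Hence $z>0$, and the induction is complete. ∎

Together with §2, the lemma shows that (1) has exactly one positive solution and that its initial value is (2).

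## 4. The Wronskian formula

Extend $h_0,h_1,h_2$ to a sequence of nowhere vanishing functions by

$$
h_{n+1}=-t^{2/3}v_nh_n\qquad(n\ge0). \tag{10}
$$

This agrees with the given $h_1$ and $h_2$, by (2) and $v_0v_1=\varepsilon-v_0$. Set $v_n=0$ for all $n<0$, and put $p_n=-t^2v_nv_{n+1}v_{n+2}$. Thus $p_n=h_{n+3}/h_n$ for $n\ge0$, and $p_n=0$ for $n<0$.

**A Toda identity.** We claim that

$$
\theta^2\log|h_n|=p_n-p_{n-3}\qquad(n\ge0). \tag{11}
$$

Let $Q_n=(1+v_{n-1})(1+v_n)$. Equation (8) says $v_n'/v_n=Q_n-Q_{n+1}-\varepsilon$, and (4) gives $h_0'/h_0=1-Q_0-\varepsilon/2$. Since $t\varepsilon=\frac13$, summing the logarithmic derivatives of (10) gives

$$
\theta\log|h_n|=t(1-Q_n)+\frac{2n-1}{6}.
$$

Write $x=v_{n-1}$, $y=v_n$ and $Q=Q_n$. By (6) and (7),

$$
Q'=Q(y-x-\varepsilon)-\varepsilon(x+y+2xy),
$$

and therefore

$$
t^{-2}\,\theta^2\log|h_n|=3\varepsilon(1-Q)-Q'=Q(x-y)+\varepsilon(1-x-y). \tag{12}
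$$

On the other hand, using (1) twice in each line,

$$
\begin{aligned}
v_{n-1}v_{n-2}v_{n-3}&=xa_{n-2}-(1+x)\big(a_{n-1}-x(1+y)\big)=x(Q-\varepsilon)-a_{n-1},\\
v_nv_{n+1}v_{n+2}&=ya_{n+1}-(1+y)\big(a_n-y(1+x)\big)=y(Q+\varepsilon)-a_n.
\end{aligned}
$$

The first line is valid for $n=1$ because the recurrence also holds at index $-1$, where it reads $0=0$. It is valid for $n=0$ because then $x=a_{-1}=0$. The first line minus the second equals the right side of (12), which proves (11).

**Solving the Toda identity.** The remaining step is classical. It goes back to Darboux and is used for Painlevé equations in, for example, [6, 8].

Define nowhere vanishing functions by $\sigma_0=\sigma_1=\sigma_2=1$ and $\sigma_{n+3}=h_n\sigma_n$. Summing (11) over the nonnegative indices $n,n-3,n-6,\dots$ gives

$$
\theta^2\log|\sigma_{n+3}|=p_n=\frac{\sigma_n\sigma_{n+6}}{\sigma_{n+3}^2},
$$

that is,

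$$
\sigma_n\sigma_{n+6}=\sigma_{n+3}\,\theta^2\sigma_{n+3}-(\theta\sigma_{n+3})^2\qquad(n\ge0). \tag{13}
$$

The determinants $\tau_n$ satisfy the same recurrence. To see this, write $n+3=3k+r$ with $k\ge1$ and $r\in\{0,1,2\}$, and let $M=(\theta^{i+j}h_r)_{i,j=0}^k$. Let $M_{i,j}$ be the minor omitting row $i$ and column $j$. Let $M_*$ be the minor omitting the last two rows and columns, with $M_*=1$ if $k=1$. The Desnanot–Jacobi identity states that

$$
M_*\det M=M_{k,k}M_{k-1,k-1}-M_{k-1,k}M_{k,k-1}.
$$

Here $M_*=\tau_n$, $M_{k,k}=\tau_{n+3}$ and $\det M=\tau_{n+6}$. When $M_{k,k}$ is differentiated row by row, only the last row contributes, so $\theta\tau_{n+3}=M_{k-1,k}=M_{k,k-1}$. Differentiating $M_{k-1,k}$ column by column likewise gives $\theta^2\tau_{n+3}=M_{k-1,k-1}$. Hence $\tau$ satisfies (13).

Both sequences begin $1,1,1,h_0,h_1,h_2$, and $\sigma_n$ never vanishes. So $\tau_n=\sigma_n$ for all $n$, by induction. In particular, $\tau_n$ has no zeros and $h_n=\tau_{n+3}/\tau_n$. Substituting this into (10) gives (3), and the theorem is proved. ∎
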